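# Update Age and Update Cycle of Energy Harvesting Sensors: A Short Derivation and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhou, Durrani, Mehrpouyan and Blostein gave the distributions of the update age and the update cycle of an energy harvesting sensor that pays for both sensing and transmission. We derive these distributions from one counting identity: the time of any transmission is determined by the operations performed so far and one first-passage time of the harvested energy. For deterministic and exponential energy arrivals, this gives short proofs of their theorems exactly as stated. For general random arrivals, their two theorems are false as stated, as we show by counterexamples. We prove exact replacements for every arrival density with finite mean. The identity also gives a two-term formula for the average update cycle and proves that this average is monotone in the retransmission window.

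**Index Terms:** Energy harvesting, update age, update cycle, sensing cost, renewal theory.

## I. Introduction

**Background:** A sensor powered by energy harvesting (EH) must recharge before it can sense or transmit. Liu *et al.* [1] measured the resulting delay by the age of a packet on delivery and by the time between deliveries. Their main result, Theorems 1–6 of [1], gives the probability mass function (pmf) of each metric for deterministic, general random and exponential energy arrivals.

**Analytical Challenges:** Leftover energy links each operation to the next. In [1], a Harris chain construction is used to find the law of this energy, and consecutive harvesting times are then treated as independent.

Later studies consider related models. In [2], sensing operations and transmissions per update were counted under a fixed retransmission limit, without a battery. In [3], window-based retransmission was analyzed when each operation costs one recharge. Closest to our method is [4], where transition matrices carry the battery level through deliveries and losses. However, [4] treats a quantized finite battery, exponential arrivals and losses caused by feedback errors. We know of no earlier simplification or correction of [1].

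**Paper Contributions:** Our theorems are numbered to match those in the arXiv version of [1].

- We prove Theorems 1, 3, 4 and 6 of [1] as stated, with no recurrence theory for Markov chains.
- Theorems 2 and 5 of [1] cannot be proved as stated. The first uses the wrong steady-state battery law, and the pmf in the second need not sum to one. We prove corrected versions under weaker hypotheses. They involve an invariant law for which we have no general closed form.
- We obtain the Harris chain lemma [1, Lemma A1] as a special case of a short drift argument.
- We compute the average update cycle by counting blocks, and we prove its monotonicity, which is only sketched in [1].

The division of a cycle into a recharge, dropped packets and a delivered packet is taken from [1]. Attaching a state to each duration is the standard device of Markov renewal theory [5].

**Notations:** A kernel $A(x,dy)$ maps a measure $\mu$ to the measure $\mu A$, whose total mass is $|\mu A|$. In a product $AB$, the kernel $A$ acts first. For sequences of kernels or numbers, $(A*B)(k)=\sum_iA(i)B(k-i)$ and $\bar A=\sum_iA(i)$. Sequences vanish outside their stated ranges. Convolution of densities is written $\star$. The Poisson pmf with mean $\lambda\ge0$ is $\mathrm{Pois}(i,\lambda)$.

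## II. System Model

The model is that of [1]. The battery is unbounded and initially empty. There are three types of time block.

- A sensing block (SB) creates a packet and costs energy $b\ge0$.
- A transmission block (TB) costs energy $a>0$. It fails with probability $p<1$, independently of everything else. Otherwise it is a successful TB (STB). We put $q=1-p$.
- An energy harvesting block (EHB) adds energy to the battery.

In [1], $a$, $b$ and $p$ are written $\mathcal E_{\rm TB}$, $\mathcal E_{\rm SB}$ and $P_{\rm out}$.

### A. Sensing and Transmission Protocol

A packet has *age* $l$ in the $l$th block after its SB. It is pending at ages $1,\dots,W$ until it is delivered, and is dropped if it is still undelivered after age $W$.

With a packet pending, the sensor transmits if the battery holds at least $a$. With none pending, it senses if the battery holds at least $a+b$. In all other blocks it harvests. In particular, every packet is first transmitted at age 1.

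### B. Models for Energy Arrival

Successive EHBs yield independent and identically distributed (i.i.d.) amounts $\xi_1,\xi_2,\dots\ge0$ with mean $\rho\in(0,\infty)$.

- *Deterministic:* $\xi_i=\rho$, and $a$ and $b$ are integer multiples of $\rho$.
- *General random:* $\xi_i$ has an arbitrary density $f$, with distribution function $F$.
- *Exponential:* $f(x)=e^{-x/\rho}/\rho$.

For random arrivals, $g$ denotes both the equilibrium density $(1-F(x))/\rho$ on $[0,\infty)$ and the corresponding law.

## III. Delay-Related Metrics

### A. Update Age and Update Cycle

**Definition 1 (Update age).** $T_{\rm UA}$ is the age of a packet at its STB.

**Definition 2 (Update cycle).** $T_{\rm UC}$ is the number of blocks from one STB to the next.

Their steady-state pmfs, and their averages $\bar T_{\rm UA}$ and $\bar T_{\rm UC}$, are long-run frequencies and averages over updates. The long-run fraction of packets delivered is $P_{\rm suc}$. Appendix C shows that these limits exist almost surely.

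### B. Modeling the Metrics Through the Battery Level

Put $S_n=\xi_1+\dots+\xi_n$. From battery level $x$, the number of EHBs needed to afford a cost $c$, and the resulting surplus, are
$$N_x(c)=\min\{n\ge0:x+S_n\ge c\},\qquad R_x(c)=x+S_{N_x(c)}-c .$$

**Lemma 1 (Counting identity).** Count blocks and arrivals from the start of operation, or from the end of any TB, and let $x$ be the battery level at that moment. Suppose that $s$ SBs and $r$ TBs occur up to and including some later TB. Then that TB is block number
$$s+r+N_x(sb+ra),\tag{1}$$
and it leaves the battery at level $R_x(sb+ra)$.

*Proof:* See Appendix A.

Define the kernels
$$Z_c(i)(x,dy)=\Pr\{N_x(c)=i,\ R_x(c)\in dy\}$$
and, for $1\le l\le W$ and $v\ge0$,
$$U(l)=\sum_{n=1}^{l}p^{n-1}Z_{(n-1)a}(l-n),\qquad A(l)=qU(l),\qquad D(v)=p\sum_{l=1}^{W}U(l)\,Z_a(W+v-l).\tag{2}$$
The *initial level* of a packet is the battery level just after its first TB.

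**Lemma 2 (One packet).** Consider a packet with initial level $x$.

1. With probability $A(l)(x,dy)$, it is delivered at age $l$ and leaves a level in $dy$.
2. With probability $(D*Z_b)(i)(x,dy)$, it is dropped, the next SB comes $W+1+i$ blocks after its own, and the next initial level is in $dy$.

*Proof:* See Appendix A.

By Lemmas 1 and 2, the initial levels form a Markov chain with kernel
$$P=\bar A\bar Z_{a+b}+\bar D\bar Z_b .$$
For deterministic arrivals, all these levels are zero, and we put $\pi=\delta_0$.

**Lemma 3 (Steady state).** For general random arrivals:

1. The chain is positive Harris recurrent. It has a unique invariant law $\pi=\pi P$ and converges to it in total variation from every start.
2. For every $c\ge0$, we have $g\bar Z_c=g$, and $\mathbb E\{N_X(c)\}=c/\rho$ when $X\sim g$.
3. If the arrivals are exponential, then $\pi=g$ and
$$gZ_c(i)=\mathrm{Pois}(i,c/\rho)\,g.\tag{3}$$

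*Proof:* See Appendix B.

**Remark 1.** If $p=0$ or $W=1$, then $P=\bar Z_{a+b}$, so $\pi=g$. This is Lemma A1 of [1] with threshold $Q=a+b$, without its continuity hypothesis. Otherwise, the energy spent on a packet can depend on the arrivals, and $\pi$ can differ from $g$. Appendix B of [1] overlooks this dependence.

## IV. Update Age

### A. Deterministic Energy Arrival Process

**Theorem 1.** Let $\hat n=1+\lfloor (W-1)/(1+a/\rho)\rfloor$. For deterministic arrivals, $P_{\rm suc}=1-p^{\hat n}$ and
$$\Pr\{T_{\rm UA}=1+(n-1)(1+a/\rho)\}=\frac{qp^{n-1}}{P_{\rm suc}},\qquad 1\le n\le\hat n .$$

*Proof:* See Appendix C.

### B. General Random Energy Arrival Process

**Theorem 2 (corrected).** Let $X\sim\pi$ be independent of the arrivals. Put $G_{-1}=1$ and $G_i(c)=\Pr\{X+S_i<c\}$ for $i\ge0$. For $1\le k\le W$,
$$\Pr\{T_{\rm UA}=k\}=\frac{q}{P_{\rm suc}}\sum_{n=1}^{k}p^{n-1}\Big(G_{k-n-1}\big((n-1)a\big)-G_{k-n}\big((n-1)a\big)\Big),\tag{4}$$
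where $P_{\rm suc}=|\pi\bar A|$ is the normalizing constant.

With any law $\mu$ in place of $\pi$, (4) is the age pmf of a packet whose initial level has law $\mu$, given that it is delivered.

*Proof:* See Appendix C.

The choice $\mu=g$ gives exactly the expression in [1, Theorem 2]. That expression is therefore valid for a packet started in equilibrium, and in steady state whenever $\pi=g$.

### C. Exponential Energy Arrival Process

**Theorem 3.** For exponential arrivals and $1\le k\le W$,
$$\Pr\{T_{\rm UA}=k\}=\frac{q}{P_{\rm suc}}\sum_{n=1}^{k}p^{n-1}\,\mathrm{Pois}\big(k-n,(n-1)a/\rho\big),$$
where $P_{\rm suc}$ is the normalizing constant.

*Proof:* See Appendix C.

**Corollary 1.** For deterministic or exponential arrivals, $\bar T_{\rm UA}$ is nondecreasing in $W$ and tends to $1+\frac pq(1+\frac a\rho)$ as $W\to\infty$. For any density, the same holds for the mean of (4) with $\mu=g$.

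*Proof:* See Appendix D.

We make no claim about the corresponding steady-state assertion in [1, Corollary 4] when $\pi\ne g$.

## V. Update Cycle

### A. Deterministic Energy Arrival Process

**Theorem 4.** For deterministic arrivals, $m\ge0$ and $1\le n\le\hat n$,
$$\Pr\{T_{\rm UC}=(m+1)(1+b/\rho)+(m\hat n+n)(1+a/\rho)\}=qp^{m\hat n+n-1}.$$

*Proof:* See Appendix C.

### B. General Random Energy Arrival Process

**Theorem 5 (corrected).** Let $\sigma=\pi\bar A/P_{\rm suc}$ and $\hat m=\lfloor(k-2)/(W+1)\rfloor$. For $k\ge2$,
$$\Pr\{T_{\rm UC}=k\}=\sum_{m=0}^{\hat m}\Big|\sigma\big(Z_{a+b}*(D*Z_b)^{*m}*A\big)\big(k-m(W+1)-1\big)\Big|.\tag{5}$$

*Proof:* See Appendix C.

### C. Exponential Energy Arrival Process

Put $\zeta_c(i)=|gZ_c(i)|$. The scalar counterparts of $A$ and $D$ are
$$\iota(l)=q\sum_{n=1}^{l}p^{n-1}\zeta_{(n-1)a}(l-n),\qquad 
\vartheta(v)=\sum_{l=1}^{W}\sum_{n=1}^{l}p^{n}\zeta_{(n-1)a}(l-n)\,\zeta_a(W+v-l),\tag{6}$$
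for $1\le l\le W$ and $v\ge0$. These are the functions $\zeta$, $\iota$ and $\vartheta$ of [1].

**Theorem 6.** For exponential arrivals, $\zeta_c(i)=\mathrm{Pois}(i,c/\rho)$ and, for $k\ge2$,
$$\Pr\{T_{\rm UC}=k\}=\sum_{m=0}^{\hat m}\big(\zeta_{a+(m+1)b}*\vartheta^{*m}*\iota\big)\big(k-m(W+1)-1\big).$$

*Proof:* See Appendix C.

**Corollary 2.** In all three arrival models,
$$\bar T_{\rm UC}=\frac{1+a/\rho}{q}+\frac{1+b/\rho}{P_{\rm suc}}.\tag{7}$$
Moreover, $P_{\rm suc}$ is nondecreasing in $W$ and tends to 1. Hence $\bar T_{\rm UC}$ is nonincreasing in $W$, with limit $2+\frac{a+b}\rho+\frac pq(1+\frac a\rho)$.

*Proof:* See Appendix D.

**Remark 2.**

i) Theorem 5 of [1] is (5) with the kernels $Z$, $A$, $D$ replaced by the numbers $\zeta$, $\iota$, $\vartheta$. Identity (3) justifies this replacement for exponential arrivals. Invariance of $g$ alone does not, because a harvesting time and the surplus it leaves can be dependent.

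ii) Formula (7) takes the place of Corollaries 5–7 of [1]. The rest of Corollary 2 proves Corollary 8 of [1].

## VI. Numerical Results

Both examples satisfy the hypotheses of [1] and can be checked by hand.

**Failure of Theorem 2 of [1]:** Take $a=b=1$, $W=2$, $p=1/2$, and arrivals uniform on $[2,2.01]$.

After any EHB, no packet is pending and the battery holds at least 2. So every EHB is followed immediately by an SB. The first $j$ packets are therefore funded by at most $j$ EHBs, which supply at most $2.01j$ units of energy. Their SBs and first TBs cost $2j$, leaving enough for at most $0.01j$ retransmissions. Half of all packets succeed at the first attempt in the long run, so
$$\Pr\{T_{\rm UA}=2\}\le0.02 .$$
The formula in [1] gives $pz/(1+pz)$, where $z=g([1,\infty))=1-1/\rho>1/2$. This exceeds $0.2$.

A packet is retransmitted exactly when its first attempt fails and its initial level is at least 1. Hence $\pi([1,\infty))\le0.02$, and Lemma 1 of [1] fails as well. *Thus, the retransmission window can move the battery law far from $g$.*

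**Failure of Theorem 5 of [1]:** Take $a=b=1$, $W=3$, $0<p<1$, and arrivals uniform on $[0,2]$. Then $g(x)=1-x/2$ on $[0,2]$. With $z_i=\zeta_1(i)$, we have $z_0=1/4$, $z_1=13/24$ and $\zeta_2(0)=0$. Summing (6) gives
$$\bar\iota=q+qp(z_0+z_1),\qquad \bar\vartheta=p(1-z_0-z_1)+p^2z_0(1-z_0)+p^2z_1 ,$$
so $\bar\iota+\bar\vartheta=1-p^2/16$. Summed over $k$, the expression in [1, Theorem 5] equals
$$\sum_{m\ge0}\bar\vartheta^{\,m}\,\bar\iota=\frac{\bar\iota}{\bar\iota+p^2/16}<1 .$$
At $p=1/2$, the total is $134/137$. *Thus, that expression is not a pmf, whichever notion of steady state is adopted.*

## VII. Conclusions

One counting identity and a description of a single packet determine both delay distributions. For deterministic and exponential arrivals, they give the formulas of [1]. For other arrivals, the formulas keep their shape, but must start from the true invariant law and carry the battery level between stages. The average update cycle depends on that law only through the delivery probability.

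## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* Put $c=sb+ra$, and let $n$ be the number of EHBs used. The final battery level is $x+S_n-c\ge0$.

Suppose $n\ge1$. The last EHB began with the battery below $a$ if a packet was pending, and below $a+b$ otherwise. From then to the end of the given TB, the sensor spends at least $a$ in the first case and at least $a+b$ in the second. Hence $x+S_{n-1}<c$. It follows that $n=N_x(c)$, and adding the three types of block gives (1). ∎

*Lemma 2.* The protocol never looks ahead, so at every stage the unused arrivals are i.i.d. and independent of the past. The kernels of consecutive stages therefore multiply.

By Lemma 1 with $s=0$ and $r=n-1$, attempt $n$ takes place at age $l\le W$ exactly when the first $n-1$ attempts fail and $n+N_x((n-1)a)=l$. It leaves the level $R_x((n-1)a)$. Thus $U(l)$ is the kernel for an attempt at age $l$, and $qU(l)$ is the kernel for a delivery.

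Suppose that an attempt at age $l$ fails and leaves level $y$. The next attempt would come at age $l+N_y(a)+1$. So the failed attempt is the last one exactly when $N_y(a)=W+v-l$ for some $v\ge0$. Summing over $l$ gives $D(v)$.

By Lemma 1 with $s=r=1$, the next SB then follows after $N_y(a+b)$ EHBs. These consist of the $N_y(a)$ already counted and the $h$ further EHBs needed to raise the surplus $R_y(a)$ to $b$. This second stage has kernel $Z_b(h)$, and the two SBs are $W+1+v+h$ blocks apart. ∎

## Appendix B: Proof of Lemma 3

*Part 1.* We use Foster's criterion in the following form [6, Theorems 11.3.4 and 13.3.3]. A Markov kernel $P$ on $[0,\infty)$ has the properties in Part 1 if:

- (a) for some $M_0$ and $a>0$, the mean of $P(x,\cdot)$ is at most $x-a$ for $x>M_0$, and is bounded for $x\le M_0$;
- (b) for every $M$, there are $k\ge1$ and a nonzero measure $\nu$ with $P^k(x,\cdot)\ge\nu$ for all $x\le M$.

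Here (a) is the drift condition for $V(x)=x/a$. Condition (b) makes every bounded set small, which together with (a) gives irreducibility and aperiodicity.

For (a), take $M_0=Wa+b$. Between consecutive initial levels, the sensor spends at least $a$ and at most $M_0$. If $x>M_0$, it does not harvest, so the next level is at most $x-a$. If $x\le M_0$, the next level is at most $M_0+S_{N_0(M_0)}$, which has finite mean by Wald's identity.

For (b), note that $f\star f$ dominates $\min(f,1)\star\min(f,1)$, which is continuous and not identically zero. So $f\star f$ is bounded below by a positive constant on some interval $[u,u+w]$. For $n\ge2$, the density of $S_{2n}$ then dominates a continuous function that is positive on $(nu,nu+nw)$.

Choose $n\ge 2$ with $nw>M+2$, and put $I=[nu+M+1,\,nu+M+2]$. For some $\varepsilon>0$ and all $x\le M$, the density of $x+S_{2n}$ is at least $\varepsilon$ on $I$. Choose $k$ with $c=k(a+b)>\max I$. With probability $q^k$, each of $k$ successive packets succeeds at its first attempt. Lemma 1, followed by conditioning on $x+S_{2n}=y\in I$, gives
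$$P^k(x,\cdot)\ \ge\ q^k\bar Z_c(x,\cdot)\ \ge\ q^k\varepsilon\int_I\bar Z_c(y,\cdot)\,dy .$$

*Part 2.* This is the classical computation for a stationary renewal process [7, Ch. XI], also used in [1]. Let $F_n$ be the distribution function of $S_n$. For $X\sim g$, the density of $X+S_n$ is $(F_n-F_{n+1})/\rho$, and these densities sum over $n\ge0$ to $1/\rho$. Integrating over $[0,c)$ gives $\mathbb E\{N_X(c)\}=c/\rho$. Conditioning on the last partial sum below $c$, if there is one, shows that $R_X(c)$ has density
$$g(c+y)+\frac1\rho\int_0^cf(c+y-u)\,du=g(y).$$

*Part 3.* Here $g=f$, so for $X\sim g$ the points $X+S_n$, $n\ge0$, form a Poisson process of rate $1/\rho$. The number of points in $[0,c)$ is Poisson with mean $c/\rho$. It is independent of the distance from $c$ to the next point, which has law $g$. This is (3). By (2), $gP$ is then a multiple of $g$, and it has mass one, so $gP=g$. ∎

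## Appendix C: Pmfs of Update Age and Update Cycle

*Steady state.* Started from $\pi$, the sequence of packets is stationary, and it is ergodic by Lemma 3(1). By the ergodic theorem, long-run averages over updates exist and are computed by giving one packet the initial law $\pi$ and conditioning on its delivery. Delivery has probability $P_{\rm suc}=|\pi\bar A|\ge q$. The limits do not depend on any finite number of packets, so convergence in total variation extends them to every start.

For deterministic and exponential arrivals, Lemma 3(1) is not needed. The first initial level already has law $\pi$. Each later one is independent of all earlier durations and outcomes, trivially in the first case and by (3) in the second. The ordinary law of large numbers then suffices.

*Theorems 1 and 4.* By Lemma 1, the battery is empty after each TB. Including recharging, each TB accounts for $1+a/\rho$ blocks and each SB for $1+b/\rho$ blocks. Attempt $n$ thus has age $1+(n-1)(1+a/\rho)$, and exactly $\hat n$ attempts fit in the window. This proves Theorem 1.

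After an STB, the next success is TB number $m\hat n+n$ with probability $qp^{m\hat n+n-1}$. Reaching it takes $m+1$ SBs, which proves Theorem 4.

*Theorem 2.* By Lemma 2, a packet with initial law $\mu$ is delivered at age $k$ with probability $|\mu A(k)|$. Substitute $|\mu Z_c(i)|=G_{i-1}(c)-G_i(c)$ into (2), and divide by $|\mu\bar A|$.

*Theorem 5.* A cycle starts at an STB, where the battery has law $\sigma$. By Lemmas 1 and 2, it consists of the following stages:

- $i_0$ EHBs and one SB, with kernel $Z_{a+b}(i_0)$;
- $m\ge0$ dropped packets, the $j$th taking $W+1+i_j$ blocks, with kernel $(D*Z_b)(i_j)$;
- one delivered packet, taking $l\ge1$ blocks, with kernel $A(l)$.

The total length is $k=1+m(W+1)+i_0+\dots+i_m+l$, which forces $m\le\hat m$. Multiplying the kernels in order and summing gives (5).

*Theorems 3 and 6.* By (2) and (3), $gA(l)=\iota(l)g$ and $gD(v)=\vartheta(v)g$. The first identity gives Theorem 3 and shows that $\sigma=g$. Every kernel in (5) now acts on $g$ as multiplication by a number. Finally, $\zeta_c*\zeta_d=\zeta_{c+d}$ for Poisson pmfs, which gives Theorem 6. ∎

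## Appendix D: Averages and Their Dependence on the Window

Let $J$ be independent of the arrivals and the initial level, with $\Pr\{J=n\}=qp^{n-1}$ for $n\ge1$. A packet with initial level $X$ is delivered exactly when $\tau=J+N_X((J-1)a)$ is at most $W$. Its update age is then $\tau$.

*Corollary 1.* In the stated cases, the law of $\tau$ does not depend on $W$, and $\mathbb E\{N_X((n-1)a)\}=(n-1)a/\rho$. Hence $\mathbb E\{\tau\mid\tau\le W\}$ is nondecreasing in $W$, with limit $\mathbb E\{\tau\}=1+\frac pq(1+\frac a\rho)$. ∎

*Corollary 2.* Suppose that the first $u$ updates use $s$ SBs and $r$ TBs. As $u\to\infty$, we have $s/u\to1/P_{\rm suc}$ and $r/u\to1/q$, as in the count of [2]. Also, $N_0(c)/c\to1/\rho$ by the strong law of large numbers. Dividing (1) by $u$ gives (7).

For monotonicity, we couple all windows through common arrivals and channel outcomes, a standard technique used for EH devices in, e.g., [8]. Give packet $j$ its own independent copy $J_j$ of $J$. Put $t_j(r)=j+r+N_0(jb+ra)$, which is increasing in $r$. Let $r_j$ be the number of TBs used by the first $j$ packets. By Lemma 1,
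$$r_j=\min\Big\{r_{j-1}+J_j,\ \max\{r:\ t_j(r)<t_j(r_{j-1}+1)+W\}\Big\},\qquad r_0=0 .$$
The right side is nondecreasing in both $r_{j-1}$ and $W$. By induction, $r_j$ is nondecreasing in $W$, and so is $P_{\rm suc}=q\lim_j r_j/j$. Finally, $N_X\le N_0$ gives
$$P_{\rm suc}\ge\Pr\{J+N_0((J-1)a)\le W\},$$
and the right side tends to 1 as $W\to\infty$. ∎
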